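\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\DeclareMathOperator{\md}{\mathsf{mod}}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\pvd}{\mathsf{pvd}}
\DeclareMathOperator{\add}{\mathsf{add}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\gl}{gl.dim}
\DeclareMathOperator{\pd}{proj.dim}
\newcommand{\op}{\mathrm{op}}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[Silting mutations and global dimension]{A short proof of the criterion for silting mutations to preserve global dimension}
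\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Tomonaga determined when a mutation of a $d$-silting object is again $d$-silting. We give a short proof of this result in its full generality. We apply the shifted Serre functor to the top of the mutated summand, and read off every condition in the theorem from the resulting finite dimensional module.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Silting mutation \cite{AI} replaces a direct summand of a silting object and produces another silting object. It can increase the global dimension of the derived endomorphism algebra. Thus the $d$-silting objects of Hanihara--Iyama \cite{HI}, which generalize tilting objects whose endomorphism algebras have global dimension at most $d$, are not closed under mutation. Tomonaga found exactly which mutations remain $d$-silting.

\begin{Thm}[{\cite[0.1]{Tom}}]\label{intro}
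Consider a proper connective dg algebra $A$ of global dimension at most $d$, and a decomposition $A=P\oplus Q$ such that $(\add P)\cap(\add Q)=0$. Let $S=\tp H^0P$, and let $\nu_d=\nu[-d]$ be the shifted Serre functor of $\per A$. Then
\[
\mu_P^-(A)\text{ is $d$-silting}\iff\D(A)(S,Q[d])=0.
\]
Furthermore, each of the following statements implies the other two.
\begin{enumerate}
\item $\mu_P^-(A)\geq\nu_d^{-1}A$.
\item $\pd_AS<d$.
\item $\mu_P^-(A)$ is $d$-silting and $\D(A)(S,S[d])=0$.
\end{enumerate}
\end{Thm}

This is a special case of the main theorems \cite[4.1, 4.2]{Tom}, which concern abstract triangulated categories. We reprove those, under the same hypotheses, as Theorems \ref{main1} and \ref{main2}.

The proof in \cite{Tom} computes a minimal approximation of $\nu_d^{-1}U$ for $U=A$ and $U=\mu_P^-(A)$. To do so, it constructs an analogue of a minimal injective resolution of $U$, shows that it terminates, identifies its last term with the approximation, and shows that it computes extensions from simple objects \cite[4.3--4.6]{Tom}.

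We apply $\nu_d$ to $S$ instead, and these four steps become unnecessary. Consider the $H^0A$-module
\[
W:=H^0(\nu_dS).
\]
For an ordinary algebra this is $D\Ext^d_A(S,A)$, the $d$-Auslander--Reiten translate of $S$ \cite{Iya}. If $e$ is the idempotent corresponding to $Q$, the conditions in Theorem \ref{intro} translate as follows.
\[
\begin{array}{l|l}
\text{condition}&\text{in terms of }W\\ \hline
\mu_P^-(A)\text{ is $d$-silting}&We=0\\
\D(A)(S,Q[d])=0&We=0\\
\mu_P^-(A)\geq\nu_d^{-1}A&W=0\\
\pd_AS<d&W=0\\
\D(A)(S,S[d])=0&\Hom_{H^0A}(S,W)=0
\end{array}
\]
The theorem follows from this table, because a non-zero module annihilated by $e$ contains a simple summand of $S$.

The table comes from Serre duality and one exact sequence attached to the mutation (Proposition \ref{mut}). Neither ingredient is new. Proposition \ref{mut} is a form of the compatibility of silting mutation with tilting of t-structures, due to Koenig--Yang \cite[Section 7.5]{KY} and Adachi--Mizuno--Yang \cite[1.1(a)]{AMY}. Versions phrased through approximations are \cite[2.36]{AI}, for one implication, and \cite[1.4]{Tom}. We prove it directly in a few lines. The form of Serre duality that we use appears in \cite{Tom} in the proof of a different result, \cite[5.2]{Tom}. The contribution of this note is the reduction of the main theorems to the module $W$.

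The proof of Theorems \ref{main1} and \ref{main2} is contained in Sections \ref{secmut}, \ref{secd} and \ref{secmain}, and it relies on no result of \cite{Tom}. Section \ref{secdg} only checks that the dg algebras in Theorem \ref{intro} satisfy the abstract hypotheses.

\subsection*{Conventions}
We work over an arbitrary field $k$ and put $D:=\Hom_k(-,k)$. Modules are right modules, and $\md\Lambda$ is the category of finite dimensional $\Lambda$-modules. The notation $\T(U,V[>n])=0$ means that $\T(U,V[i])=0$ for all $i>n$.

\section{Preliminaries on silting mutation}\label{secmut}

We keep the labels (T0)--(T3) of \cite{Tom} for the hypotheses. Let $\T$ be a $k$-linear triangulated category such that
\begin{enumerate}
\item[(T0)] $\T$ is Hom-finite and Krull--Schmidt.
\end{enumerate}
An object $M$ is \emph{silting} if $\T(M,M[>0])=0$ and $\thick M=\T$. For silting objects, $M\geq N$ means $\T(M,N[>0])=0$.

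\begin{Def}[{\cite[2.30, 2.31, 2.34]{AI}}]\label{defmut}
Let $M=X\oplus X'$ be a silting object with $(\add X)\cap(\add X')=0$. Choose a triangle
\begin{equation}\label{exch}
M\xrightarrow{f}X''\to Y\to M[1]
\end{equation}
in which $f$ is a left $(\add X')$-approximation. Then $\mu_X^-(M):=Y\oplus X'$ is a silting object, called the \emph{left mutation} of $M$ at $X$.
\end{Def}

One may take $f=g\oplus1_{X'}$ for a left $(\add X')$-approximation $g$ of $X$, so that $Y$ is the cone of $g$. All conditions considered below depend only on $\add M$ and $\add X$. Mutation at an arbitrary $X\in\add M$ is therefore covered as well: replace $M$ by an object $X\oplus X'$ as above with the same additive closure.

Fix the data of Definition \ref{defmut}, and put
\[
\T^{\leq0}:=\{Z\in\T\mid\T(M,Z[>0])=0\},\qquad
\T^{\geq0}:=\{Z\in\T\mid\T(M,Z[<0])=0\}.
\]
We assume that
\begin{enumerate}
\item[(T2)] $(\T^{\leq0},\T^{\geq0})$ is a t-structure on $\T$.
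\end{enumerate}
Let $\Hc$ be its heart and $H^0\colon\T\to\Hc$ its cohomology functor. Put
\[
\Lambda:=\End_\T(M),\qquad h:=\T(M,-)\colon\T\to\md\Lambda.
\]
The following description of the heart is standard (see for instance \cite[4.6]{AMY}). It is what gives a meaning to $\tp H^0X$, and we include its proof for completeness.

\begin{Lem}\label{heart}
\begin{enumerate}
\item For $U\in\T^{\leq0}$ and $V\in\T^{\geq0}$, the functor $h$ induces an isomorphism $\T(U,V)\cong\Hom_\Lambda(hU,hV)$.
\item We have $h\cong hH^0$, and $h$ restricts to an equivalence $\Hc\to\md\Lambda$.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Complete a right $(\add M)$-approximation of $U$ to a triangle $U_1\to M_0\to U\to U_1[1]$. As $hM_0\to hU$ is surjective, the long exact sequence gives $U_1\in\T^{\leq0}$. In the same way we obtain $U_2\to M_1\to U_1\to U_2[1]$ with $M_1\in\add M$ and $U_2\in\T^{\leq0}$. The sequences
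\[
hM_1\to hM_0\to hU\to0,\qquad 0\to\T(U,V)\to\T(M_0,V)\to\T(M_1,V)
\]
are exact, the second because $\T(U_1[1],V)=0=\T(U_2[1],V)$. The claim holds for $M_0$ and $M_1$ by Yoneda's lemma, and hence for $U$.

(2) Since $h$ vanishes on $\T^{\leq0}[1]$ and $\T^{\geq0}[-1]$, the truncation triangles give $h\cong hH^0$. By (1), $h$ is fully faithful on $\Hc$. Every object of $\md\Lambda$ is the cokernel of $hg$ for some morphism $g$ in $\add M$, and this cokernel is $hC\cong hH^0C$ for the cone $C$ of $g$.
\end{proof}

Put $S:=\tp H^0X$, and let $e\in\Lambda$ be the projection onto $X'$. Then $hS\cong\tp\bigl((1-e)\Lambda\bigr)$. The projective modules $(1-e)\Lambda$ and $e\Lambda$ have no isomorphic indecomposable summands, so the simple modules annihilated by $e$ are exactly the simple summands of $hS$. A non-zero finite dimensional module has a simple quotient and a simple submodule. Hence, for $E\in\md\Lambda$ with $Ee=0$,
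\begin{equation}\label{simple}
\Hom_\Lambda(E,hS)=0\iff E=0\iff\Hom_\Lambda(hS,E)=0.
\end{equation}

\begin{Prop}\label{mut}
For $Z\in\T^{\leq0}$, we have $\T(\mu_X^-(M),Z[>0])=0$ if and only if $\T(Z,S)=0$.
\end{Prop}
\begin{proof}
We have $\T(X',Z[>0])=0$. So \eqref{exch} gives $\T(Y,Z[>1])=0$ and an exact sequence
\[
\T(X'',Z)\xrightarrow{-\circ f}hZ\to\T(Y,Z[1])\to0.
\]
Since $f$ is a left approximation, the image of the first map consists of all morphisms $M\to Z$ factoring through $\add X'$, that is, it equals $(hZ)e\Lambda$. Thus the first condition says that $E:=hZ/(hZ)e\Lambda$ is zero. By Lemma \ref{heart}(1) and $(hS)e=0$,
\[
\T(Z,S)\cong\Hom_\Lambda(hZ,hS)\cong\Hom_\Lambda(E,hS).
\]
By \eqref{simple}, the second condition also says that $E=0$.
\end{proof}

\section{$d$-silting objects}\label{secd}

Suppose in addition that
\begin{enumerate}
\item[(T1)] $\T$ has a Serre functor $\nu$.
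\end{enumerate}
Thus $\nu$ is a triangle autoequivalence with $D\T(V,U)\cong\T(U,\nu V)$ naturally in $U$ and $V$. For an integer $d$, put $\nu_d:=\nu[-d]$. Then
\begin{equation}\label{serre}
\T(\nu_d^{-1}U,V)\cong\T(U,\nu_dV)\cong D\T(V,U[d])\qquad(U,V\in\T).
\end{equation}

\begin{Def}[{\cite[1.1]{HI}, \cite[2.2, 2.6]{Tom}}]\label{defd}
\begin{enumerate}
\item A silting object $N$ is \emph{$d$-silting} if $N\geq\nu_d^{-1}N$.
\item For $Z\in\T^{\leq0}$, we write $\pd_MZ\leq n$ if $\T(Z,H[>n])=0$ for all $H\in\Hc$.
\end{enumerate}
\end{Def}

Projective dimension can equally be defined by resolutions; see Lemma \ref{res}. The last hypothesis is that
\begin{enumerate}
\item[(T3)] $M$ is $d$-silting, that is, $\nu_d^{-1}M\in\T^{\leq0}$.
\end{enumerate}
As $S\in\T^{\geq0}$, it gives $\T(M[i],\nu_dS)\cong\T(\nu_d^{-1}M[i],S)=0$ for $i>0$. In other words,
\begin{equation}\label{coaisle}
\nu_dS\in\T^{\geq0}.
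\end{equation}

\section{Dg algebras}\label{secdg}

This section is not used in the proofs of Theorems \ref{main1} and \ref{main2}. It recalls why they apply to dg algebras, by the usual arguments, which are also found in \cite[2.6 and Section 3.1]{Tom}.

Let $A$ be a dg algebra which is \emph{proper} ($\dim_kH^*A<\infty$) and \emph{connective} ($H^{>0}A=0$). In its derived category $\D(A)$, let $\per A:=\thick A$, and let $\pvd A\supseteq\per A$ consist of the objects with finite dimensional total cohomology. We use the following basic facts; see \cite{Kel,AMY}.
\begin{itemize}
\item The category $\per A$ is Hom-finite and Krull--Schmidt.
\item Vanishing of the cohomology $H^iZ=\D(A)(A,Z[i])$ in positive, respectively negative, degrees defines a bounded t-structure on $\pvd A$ with heart $\md H^0A$.
\item The functor $D$ is a duality between $\pvd A$ and $\pvd A^{\op}$ which preserves the hearts.
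\item We have $D\D(A)(V,U)\cong\D(A)(U,V\otimes_A^{\mathbb L}DA)$ naturally in $U,V\in\per A$.
\end{itemize}
We define $\pd_A$ as in Definition \ref{defd}(2). For $d\geq0$, the condition $\gl A\leq d$ means that $\D(A)(H,H'[>d])=0$ for all $H,H'\in\md H^0A$. Below, $*$ denotes the extension product of subcategories.

\begin{Lem}\label{res}
Suppose that $(\T,M)$ satisfies (T0)--(T2), or that $(\T,M)=(\pvd A,A)$. For $Z\in\T^{\leq0}$ and $n\geq0$, we have $\pd_MZ\leq n$ if and only if $Z\in\add M*\add M[1]*\cdots*\add M[n]$.
\end{Lem}
\begin{proof}
The t-structure is bounded in the first case too. Indeed, for any $U\in\T$, both $\T(M,U[i])$ and $\T(M,U[-i])\cong D\T(U,\nu M[i])$ vanish for $i\gg0$, because $U,\nu M\in\thick M$.

The `if' part follows from $\T(M,\Hc[>0])=0$. For the converse, take a triangle $Z_1\to M_0\to Z\to Z_1[1]$ with $M_0\in\add M$ and $Z_1\in\T^{\leq0}$, as in Lemma \ref{heart}. If $n=0$, it splits, since $Z_1[1]$ is a finite iterated extension of objects in $\Hc[i]$ with $i>0$. If $n>0$, the long exact sequence gives $\pd_MZ_1\leq n-1$, and we conclude by induction.
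\end{proof}

\begin{Prop}\label{dg}
If $\gl A\leq d$, then $\per A=\pvd A$, and $(\per A,A)$ satisfies (T0)--(T3).
\end{Prop}
\begin{proof}
Lemma \ref{res} gives $\md H^0A\subseteq\per A$. Hence $\per A=\pvd A$, and (T0) and (T2) hold.

By duality $\gl A^{\op}\leq d$, so $\per A^{\op}=\pvd A^{\op}$. Dualizing back gives $\thick DA=\per A$. Thus $\nu:=-\otimes_A^{\mathbb L}DA$ preserves $\per A$, and it is fully faithful there by two applications of the duality formula above. Its essential image contains $DA$, and is thick because idempotents split in $\per A$. So $\nu$ is an equivalence, which proves (T1).

Finally, the cohomology of $DA$ lies in finitely many non-negative degrees, and that of $A$ in finitely many non-positive degrees. Therefore $\gl A\leq d$ gives $\D(A)(A,\nu_d^{-1}A[i])\cong\D(A)(DA,A[d+i])=0$ for $i>0$. This is (T3).
\end{proof}

\section{Mutations preserving global dimension}\label{secmain}

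Let $\T$ and the silting object $M=X\oplus X'$ satisfy (T0)--(T3), where $(\add X)\cap(\add X')=0$. Recall that $S=\tp H^0X$ and that $e\in\Lambda$ is the projection onto $X'$. Put
\[
N:=\mu_X^-(M),\qquad W:=h(\nu_dS)\in\md\Lambda.
\]
The two results below are \cite[4.1, 4.2]{Tom}, each with one further equivalent condition, on $W$.

\begin{Thm}\label{main1}
The following statements are equivalent.
\begin{enumerate}
\item $N$ is $d$-silting.
\item $\T(S,X'[d])=0$.
\item $We=0$.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{main2}
The following statements are equivalent.
\begin{enumerate}
\item $N\geq\nu_d^{-1}M$.
\item $\pd_MS<d$.
\item $N$ is $d$-silting and $\T(S,S[d])=0$.
\item $W=0$.
\end{enumerate}
\end{Thm}

We have $\nu_d^{-1}M\in\T^{\leq0}$ by (T3), and hence $\nu_d^{-1}N\in\T^{\leq0}$ by applying $\nu_d^{-1}$ to \eqref{exch}. So Proposition \ref{mut} and \eqref{serre} give
\begin{equation}\label{key}
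N\geq\nu_d^{-1}U\iff\T(U,\nu_dS)=0\qquad\text{for }U\in\{M,N\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main1}]
By \eqref{key}, (1) means $\T(Y\oplus X',\nu_dS)=0$. We have $\T(M[1],\nu_dS)=0$ by \eqref{coaisle}, so \eqref{exch} embeds $\T(Y,\nu_dS)$ into $\T(X'',\nu_dS)$. Since $X''\in\add X'$, it follows that (1) is equivalent to $\T(X',\nu_dS)=0$. This space is $We$, and by \eqref{serre} it is dual to $\T(S,X'[d])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1)$\Leftrightarrow$(4) This is \eqref{key} for $U=M$.

(2)$\Leftrightarrow$(4) For $H\in\Hc$, we obtain from \eqref{serre}, \eqref{coaisle} and Lemma \ref{heart}(1) that
\begin{equation}\label{ext}
D\T(S,H[d+i])\cong\T(H[i],\nu_dS)\cong
\begin{cases}
\Hom_\Lambda(hH,W)&(i=0),\\
0&(i>0).
\end{cases}
\end{equation}
Thus (2) says that $\Hom_\Lambda(hH,W)=0$ for all $H\in\Hc$. As $hH$ ranges over all of $\md\Lambda$, this means $W=0$.

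(3)$\Leftrightarrow$(4) By Theorem \ref{main1} and \eqref{ext}, (3) says that $We=0$ and $\Hom_\Lambda(hS,W)=0$. By \eqref{simple}, this means $W=0$.
\end{proof}

In view of Proposition \ref{dg}, Theorem \ref{intro} is the case $(\T,M,X,X')=(\per A,A,P,Q)$.

\begin{Ex}
Take $d=2$ and the algebra $A=k[1\xrightarrow{\alpha}2\xrightarrow{\beta}3]/(\beta\alpha)$ of \cite[4.9]{Tom}, with indecomposable projective modules $P_i$ and simple tops $S_i$. The only simple module of projective dimension $2$ is $S_3$, and its resolution $0\to P_1\to P_2\to P_3\to S_3\to0$ gives $D\Ext_A^2(S_3,A)\cong S_1$.

Let $X=\bigoplus_{i\in I}P_i$ for a subset $I\subseteq\{1,2,3\}$. Then $W\cong S_1$ if $3\in I$, and $W=0$ otherwise. Hence $\mu_X^-(A)$ is $2$-silting exactly when $3\notin I$ or $1\in I$, whereas $\mu_X^-(A)\geq\nu_2^{-1}A$ exactly when $3\notin I$.
\end{Ex}

\begin{thebibliography}{AMY}

\bibitem[AMY]{AMY}
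T.~Adachi, Y.~Mizuno and D.~Yang,
\emph{Discreteness of silting objects and $t$-structures in triangulated categories},
Proc. Lond. Math. Soc. (3) \textbf{118} (2019), 1--42; arXiv:1708.08168.

\bibitem[AI]{AI}
T.~Aihara and O.~Iyama,
\emph{Silting mutation in triangulated categories},
J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668; arXiv:1009.3370.

\bibitem[HI]{HI}
N.~Hanihara and O.~Iyama,
\emph{Silting correspondences and Calabi--Yau dg algebras},
arXiv:2508.12836.

\bibitem[Iya]{Iya}
O.~Iyama,
\emph{Cluster tilting for higher Auslander algebras},
Adv. Math. \textbf{226} (2011), 1--61.

\bibitem[Kel]{Kel}
B.~Keller,
\emph{Deriving DG categories},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[KY]{KY}
S.~Koenig and D.~Yang,
\emph{Silting objects, simple-minded collections, $t$-structures and co-$t$-structures for finite-dimensional algebras},
Doc. Math. \textbf{19} (2014), 403--438; arXiv:1203.5657.

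\bibitem[Tom]{Tom}
R.~Tomonaga,
\emph{On silting mutations preserving global dimension},
arXiv:2510.26206.

\end{thebibliography}

\end{document}
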